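\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\Q}{\mathscr Q}
\newcommand{\V}{\mathscr V}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Famf}{Fam_f}

\title{A characterization of adhesive varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which varieties of algebras, with any number of sorts, are adhesive categories. The answer is a condition on terms and identities. For a locally finite variety with finitely many sorts, it forces the variety to be equivalent to one whose operations are all unary or nullary. We also determine which locally presentable categories have a Grothendieck topos as their category of families: they are the exact adhesive categories in which filtered colimits commute with finite limits. In the same way, a category with finite limits is exact and adhesive just when its finite families form a pretopos.
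\end{abstract}

\section{Introduction}

An exactness property of a category of algebras can often be read off from the identities which the algebras satisfy. Some properties, such as exactness in the sense of Barr \cite{Barr}, hold in every variety. Others restrict the operations severely, and one then wants to know precisely what the restriction is.

A good example is the property of being a topos. Johnstone \cite{Johnstone} showed that a non-degenerate one-sorted variety is a topos if and only if it has no pseudo-constants and is \emph{sufficiently unary}. The second condition says that the value of any operation can be broken into pieces, each of which depends on only one of the arguments. The actions of a monoid satisfy these conditions, and so do the J\'onsson--Tarski algebras, which are sets $A$ equipped with a bijection $A\times A\to A$.

Adhesivity is a weaker property, isolated by Lack and Soboci\'nski \cite{adh} as a setting for double-pushout rewriting. All toposes have it \cite{topos-adh,Lack}, and so in particular do the categories of graph-like structures to which such rewriting is usually applied. But pointed sets are also adhesive, while groups and abelian groups are not. Thus the question arises of which equationally defined structures form an adhesive category. Theorem~\ref{thm:variety} answers it for all finitary varieties, with any number of sorts. In the one-sorted case we find that the topos varieties are joined by exactly the sufficiently unary varieties which have a constant. With several sorts there are further conditions, because an identity may hold only in the presence of variables which do not occur in it.

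Our method is to study the category $\Fam(\C)$ of set-indexed families of objects of $\C$, and this leads to a second question: when is $\Fam(\C)$ a topos? For $\infty$-categories, with families indexed by spaces, the question goes back to Joyal. It was answered by Hoyois \cite{Hoyois}, who showed that the condition on a presentable $\infty$-category is that all weakly contractible colimits be van Kampen. This cannot be the answer for ordinary categories, since it fails in $\Set$. We show in Theorem~\ref{thm:topos} that its place is taken by exactness, adhesivity, and the commutation of filtered colimits with finite limits. We know of no earlier answer to either question for ordinary categories.

These results can also be seen as a complement to the embedding theorems of Barr \cite{Barr} and Lack \cite{Lack}, which place a small regular or adhesive category inside a topos. For the categories of Theorem~\ref{thm:topos}, one topos serves for both structures at once, and the image of the embedding can be identified: it consists of all the connected objects.

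\section{Unions and families}

Regular and exact categories are assumed to have all finite limits. A \emph{pretopos} is an exact category with finite coproducts which are disjoint and stable under pullback. By Giraud's theorem, a locally small category is a Grothendieck topos if and only if it is exact, has small coproducts which are disjoint and stable, and has a separating set of objects. Our general reference for these matters is \cite{Elephant}.

A category with pullbacks is \emph{adhesive} if each monomorphism $m\colon C\to A$ and each morphism $f\colon C\to B$ have a pushout
\begin{equation}\label{eq:pushout}
\vcenter{\xymatrix{
C \ar[r]^{f} \ar[d]_{m} & B \ar[d]^{n} \\
A \ar[r]_{g} & D }}
\end{equation}
and this pushout is van Kampen. The last condition concerns commutative cubes with \eqref{eq:pushout} as bottom face, in which the faces over $m$ and $f$ are pullbacks. It asks that the top face be a pushout exactly when the faces over $g$ and $n$ are pullbacks. Adhesivity passes to any full subcategory closed under pullbacks and under pushouts along monomorphisms.

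We shall use the following known facts. The first two are in \cite{adh}, the third is \cite[Lemma~3.2]{Lack}, and the fourth is proved in \cite{topos-adh} and in \cite{Lack}.

\begin{proposition}\label{prop:known}
Let \eqref{eq:pushout} be a pushout in an adhesive category, with $m$ a monomorphism.
\begin{enumerate}[(i)]
\item The morphism $n$ is a monomorphism, and the square is a pullback.
\item Any two subobjects of an object have a union, given by their pushout over their intersection.
\item The kernel pair of $g$ is the union of the diagonal of $A$ and the kernel pair of $f$.
\end{enumerate}
Furthermore,
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item every topos is adhesive.
\end{enumerate}
\end{proposition}

A union of subobjects is \emph{stable} if it is preserved by pullback along every morphism. Binary unions in an adhesive category are stable, by (ii) and the stability of pushouts along monomorphisms. A category has \emph{strong amalgamation} if every pair of monomorphisms with a common domain can be completed to a pullback square of monomorphisms. Adhesive categories have this property by (i).

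Part (iv) has a familiar extension, whose proof we include.

\begin{proposition}\label{prop:pretopos}
Every pretopos is adhesive.
\end{proposition}

\begin{proof}
Enlarging the universe if necessary, we may suppose that the pretopos $\E$ is small. It is then a full subcategory of the topos of sheaves for its finite covers, closed under finite limits, finite coproducts, images, and quotients of equivalence relations. Let $m\colon C\to A$ be a monomorphism and $f\colon C\to B$ a morphism in $\E$. Form the union of the following four relations on $A+B$: the diagonal, the relation $(m,f)\colon C\to A\times B$, its transpose, and the kernel pair of $f$, embedded in $A\times A$ by $m\times m$. Since $m$ is a monomorphism, this union is an equivalence relation. It is generated by $(m,f)$, so its quotient is the pushout of $m$ and $f$ in the topos. This pushout therefore lies in $\E$, and Proposition~\ref{prop:known}(iv) applies.
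\end{proof}

We now turn to families. An object of $\Fam(\C)$ is a family $(A_i)_{i\in I}$ of objects of $\C$, indexed by a set. A morphism $(A_i)_{i\in I}\to(B_j)_{j\in J}$ is a function $\varphi\colon I\to J$ together with morphisms $A_i\to B_{\varphi i}$. We write $\Famf(\C)$ for the full subcategory of finite families, and we identify $\C$ with the full subcategory of families having one member.

Suppose that $\C$ has finite limits. Then so do $\Fam(\C)$ and $\Famf(\C)$: one takes the limit of the indexing sets, and for each of its elements the corresponding limit in $\C$. In particular, a morphism is a monomorphism when it is injective on indices and its components are monomorphisms. Coproducts are given by disjoint unions of indexing sets, and are disjoint and stable.

The functor $\pi_0$ sending a family to its indexing set preserves finite limits. It also preserves any colimits which exist, since it has the right adjoint $I\mapsto(1)_{i\in I}$. It follows that $\C$ is closed, in both categories of families, under finite limits and under all existing connected colimits.

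Now suppose that $\C$ is regular. Say that a family of morphisms $A_i\to B$ \emph{covers} $B$ if it is non-empty and does not factor through any proper subobject of $B$. Call a morphism of families a \emph{cover} if each member of the codomain is covered by the components which land in it. Notice that the empty union plays no part in what follows. It is not stable in pointed sets, for instance.

\begin{lemma}\label{lemma:regular}
If $\C$ is regular and has stable binary unions, then $\Famf(\C)$ is regular. If $\C$ is regular and has stable unions of all non-empty small families of subobjects, then $\Fam(\C)$ is regular. In both cases the regular epimorphisms are the covers.
\end{lemma}

\begin{proof}
By the description of monomorphisms, the covers are the extremal epimorphisms. Given a morphism $(A_i)_{i\in I}\to(B_j)_{j\in J}$ over $\varphi$, and given $j\in\varphi(I)$, let $B'_j$ be the union of the images of the $A_i\to B_j$ with $\varphi i=j$. The morphism factors through $(B'_j)_{j\in\varphi(I)}$ as a cover followed by a monomorphism. Covers are stable under pullback, because images and the unions in question are stable in $\C$. Finally, a category with finite limits and stable factorizations of this kind is regular, and its extremal epimorphisms are regular \cite[A1.3.4]{Elephant}.
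\end{proof}

An equivalence relation $R$ on $(A_i)_{i\in I}$ consists of an equivalence relation on $I$, together with a subobject $R_{ij}$ of $A_i\times A_j$ for each related pair of indices, subject to reflexivity, symmetry, and transitivity. Call $R$ \emph{connected} if $I$ consists of a single equivalence class. Every equivalence relation is a coproduct of connected ones, and a coproduct of kernel pairs is a kernel pair. So to prove that a regular category of families is exact, it suffices to show that connected equivalence relations are kernel pairs.

For this we use three standard properties of regular categories. Here $e\colon P\to A$ is a regular epimorphism, and $e^*$ denotes pullback along $e\times e$.
\begin{enumerate}[(R1)]
\item Two morphisms with the same domain and the same kernel pair have isomorphic images, compatibly with the maps from that domain.
\item An equivalence relation on $P$ which contains the kernel pair of $e$ has the form $e^*T$, for an equivalence relation $T$ on $A$.
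\item An equivalence relation $T$ on $A$ is a kernel pair if and only if $e^*T$ is one.
\end{enumerate}

\section{Families and toposes}

In this section we see that, for an exact category, adhesivity is just what is needed to make the category of finite families exact. We then do the same for arbitrary families. Both proofs construct the quotient of an equivalence relation by attaching one member of the family at a time, and we begin with this step.

Let $R$ be a connected equivalence relation on $(A_i)_{i\in I}$, and let $J\subseteq I$. Say that morphisms $q_i\colon A_i\to Q$, for $i\in J$, \emph{realize $R$ on $J$} if $A_i\times_QA_j=R_{ij}$ for all $i,j\in J$. Composing a realization with a monomorphism gives another realization.

\begin{lemma}\label{lemma:attach}
Let $\C$ be an exact category with strong amalgamation and stable binary unions. If $I$ is infinite, suppose also that it has stable unions of all non-empty small families. Let $(q_i\colon A_i\to Q)_{i\in J}$ realize $R$ on a non-empty set $J$, and let $k\in I\setminus J$. Then there is a monomorphism $n\colon Q\to Q'$ such that the $nq_i$ extend to a realization of $R$ on $J\cup\{k\}$.
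\end{lemma}

\begin{proof}
By exactness, $R_{kk}$ is the kernel pair of some $p\colon A_k\to B$. Let $S$ be the family $(R_{ik})_{i\in J}$. In terms of generalized elements $(a,b)$ of $R_{ik}$, define morphisms $S\to Q$ and $S\to B$ by $(a,b)\mapsto q_ia$ and $(a,b)\mapsto pb$.

These have the same kernel pair. For if $(a,b)\in R_{ik}$ and $(a',b')\in R_{jk}$, then symmetry and transitivity show that $(a,a')\in R_{ij}$ if and only if $(b,b')\in R_{kk}$. By Lemma~\ref{lemma:regular} and (R1), the two morphisms factor through a single cover $S\to U$, followed by monomorphisms $U\to Q$ and $U\to B$. Since $J$ is non-empty, $U$ lies in $\C$. Strong amalgamation gives a pullback
$$\xymatrix{
U \ar[r] \ar[d] & B \ar[d]^{n'} \\
Q \ar[r]_{n} & Q' }$$
consisting of monomorphisms. We claim that the $nq_i$, together with $n'p$, realize $R$.

As $n$ and $n'$ are monomorphisms, it remains only to check that $A_i\times_{Q'}A_k=R_{ik}$ for $i\in J$. The right hand side is contained in the left, because the square commutes. Conversely, let $(a,b)$ be an element of the left hand side, defined on an object $T$. Since the square is a pullback, $q_ia$ and $pb$ come from a single element of $U$. On each member of some cover of $T$, this element lifts to an element $(a',b')$ of some $R_{jk}$ with $j\in J$. There we have $q_ia=q_ja'$ and $pb'=pb$, so that
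$$(a,a')\in R_{ij},\qquad (a',b')\in R_{jk},\qquad (b',b)\in R_{kk}.$$
By transitivity, $(a,b)$ lies in $R_{ik}$ on each member of the cover, and so it lies in $R_{ik}$.
\end{proof}

\begin{theorem}\label{thm:pretopos}
For a category $\C$ with finite limits, the following are equivalent:
\begin{enumerate}[(a)]
\item $\Famf(\C)$ is a pretopos;
\item $\C$ is exact and adhesive;
\item $\C$ is exact, and has stable binary unions and strong amalgamation.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (a). We have seen that $\C$ is closed in $\Famf(\C)$ under finite limits and existing connected colimits. These include the quotients of equivalence relations and, by Proposition~\ref{prop:pretopos}, the pushouts along monomorphisms. Thus $\C$ inherits exactness and adhesivity, which gives (b). We observed after Proposition~\ref{prop:known} that (b) implies (c).

Suppose (c). Then $\Famf(\C)$ is regular by Lemma~\ref{lemma:regular}, and its finite coproducts are disjoint and stable. Let $R$ be a connected equivalence relation on a finite family. Exactness of $\C$ gives a realization on a single index. Applying Lemma~\ref{lemma:attach} finitely many times gives a realization on all the indices, and this is a morphism whose kernel pair is $R$.
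\end{proof}

Garner and Lack \cite{GL} showed that a category with pullbacks is adhesive as soon as pushouts along monomorphisms exist, are stable, and are pullbacks. The equivalence of (b) and (c) shows that in an exact category one need only look at pairs of monomorphisms. The remaining pushouts along monomorphisms then exist and are van Kampen.

\begin{theorem}\label{thm:topos}
Let $\C$ be locally presentable. Then $\Fam(\C)$ is a Grothendieck topos if and only if $\C$ is exact and adhesive, and filtered colimits commute with finite limits in $\C$. In this case $\C$ is the full subcategory of connected objects of that topos.
\end{theorem}

\begin{proof}
If $\Fam(\C)$ is a Grothendieck topos, then it has the three stated properties. So does $\C$, being closed under finite limits and connected colimits. The last sentence of the theorem holds because a family is the coproduct of its members, and a family with one member has no non-trivial decomposition as a coproduct.

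For the converse, note first that the colimit of a directed family of subobjects of an object is again a subobject, and is preserved by pullback, since filtered colimits commute with finite limits. Thus directed unions are stable. So are binary unions, and hence so are the unions of all non-empty small families. By Lemma~\ref{lemma:regular}, $\Fam(\C)$ is regular.

Let $R$ be a connected equivalence relation on a family indexed by an ordinal $\lambda\ge1$. We construct realizations $(A_i\to Q_\alpha)_{i<\alpha}$ for $1\le\alpha\le\lambda$, compatible with a chain of monomorphisms $Q_\alpha\to Q_\beta$. The first is given by exactness, and successor steps are given by Lemma~\ref{lemma:attach}. At a limit ordinal $\gamma$, let $Q_\gamma$ be the colimit of the preceding chain. Each $Q_\alpha\to Q_\gamma$ is a filtered colimit of the monomorphisms $Q_\alpha\to Q_\beta$, and so is a monomorphism. Any two indices below $\gamma$ lie below some $\alpha<\gamma$, so we again have a realization. The last of these realizations has $R$ as its kernel pair. Thus $\Fam(\C)$ is exact.

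Finally, $\Fam(\C)$ is locally small and has disjoint stable coproducts. A separating set is obtained by adding the initial object of $\C$ to a separating set of $\C$: the initial object distinguishes morphisms which differ on indices, and the other objects distinguish those which differ in some component. Giraud's theorem now applies.
\end{proof}

Exactness does not follow from the other conditions. Consider the sets equipped with a permutation $s$ for which $s^2x=x$ implies $sx=x$. They form a locally finitely presentable category. It is closed under limits in the topos of $\mathbb Z$-sets. It is also closed under pushouts along monomorphisms, since the pushout \eqref{eq:pushout} is the disjoint union of $B$ and $A\setminus C$. So it is adhesive; but congruence modulo $2$ on $\mathbb Z$ is not a kernel pair in this category.

\section{Adhesive varieties}

Let $\V$ be a finitary variety with any set of sorts. We allow empty carriers, so an identity is asserted in a specified set of variables, not all of which need occur in it. Such a category is locally finitely presentable and exact. By Theorem~\ref{thm:topos} it is therefore adhesive if and only if $\Fam(\V)$ is a Grothendieck topos. In this section we turn this into a condition on terms, and then draw some consequences.

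Write $FX$ for the free algebra on a sorted set $X$ of variables, $Fx$ for the free algebra on one variable $x$, and $0$ for the initial algebra. The elements of $0$ are the closed terms, and we use the same name for a closed term and for its value in any algebra. The union of a family of subalgebras is, as always, their join, that is, the subalgebra which they generate. Condition (U) below is the many-sorted form of Johnstone's condition of being sufficiently unary \cite{Johnstone}.

\begin{theorem}\label{thm:variety}
The variety $\V$ is adhesive if and only if the following hold for every finite non-empty set $X$ of variables.
\begin{enumerate}
\item[\rm(U)] Let $t\in FX$, and let $z$ be a variable of the same sort as $t$. Then $Fz$ is generated by those terms $u(z)$ for which $u(t)$ is equal in $FX$ to a term in a single variable of $X$.
\item[\rm(C)] If closed terms $c$ and $d$ are equal in $FX$, then there are closed terms $c=c_0,c_1,\dots,c_r=d$ such that each consecutive pair is equal in $Fx$ for some $x\in X$.
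\item[\rm(I)] For $x,y\in X$, the algebra
$$Fx\times_{FX}Fy=\{(u,v)\in Fx\times Fy\mid u(x)=v(y)\text{ in }FX\}$$
is generated by the pairs of closed terms which it contains, together with the pair $(x,x)$ in the case $x=y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $\V$ is adhesive. The algebra $FX$ is the union of the images of the $Fx$. This is a non-empty finite union, so it is stable. Pulling it back along the homomorphism $Fz\to FX$ which sends $z$ to $t$ gives (U).

For (C) and (I), let $\theta_x$ be the kernel congruence of $0\to Fx$, and let $\theta$ be the join of the congruences $\theta_x$ for $x\in X$. Thus $\theta$ relates two closed terms exactly when they are joined by a chain as in (C). Put $K_x=0/\theta_x$ and $K=0/\theta$, and form the pushouts
$$\xymatrix{
K_x \ar[r] \ar[d] & K \ar[d] \\
Fx \ar[r] & G_x }$$
along the monomorphisms $K_x\to Fx$. By Proposition~\ref{prop:known}(i), each square is a pullback and each $K\to G_x$ is a monomorphism.

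If an algebra $D$ receives a homomorphism from each $Fx$, then $0\to D$ factors uniquely through $K$. The resulting map agrees on $K_x$ with any map $Fx\to D$, since $K_x$ is a quotient of $0$. It follows that the coproduct $FX$ of the $Fx$ is also the joint pushout of the monomorphisms $K\to G_x$. This joint pushout can be formed by attaching the $G_x$ one at a time, in any order, and by Proposition~\ref{prop:known}(i) each stage embeds in the next. So each $G_x\to FX$ is a monomorphism. Beginning with $G_x$ and $G_y$, for distinct $x$ and $y$, we see also that their intersection in $FX$ is $K$.

In particular $K\to FX$ is a monomorphism, which is (C). Suppose that $x\ne y$ and that $u(x)=v(y)$ in $FX$. The common value lies in $K$, and so $u\in K_x$ and $v\in K_y$, because the squares above are pullbacks. Thus $(u,v)$ is a pair of closed terms. If instead $x=y$, then the algebra in (I) is the kernel pair of $Fx\to G_x$. By Proposition~\ref{prop:known}(iii) this is the union of the diagonal, which is generated by $(x,x)$, and the kernel pair of $K_x\to K$, which consists of pairs of closed terms. This proves (I).

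Suppose conversely that the three conditions hold. We show first that non-empty unions are stable. Let $h\colon E\to D$ be a homomorphism, let $(A_i)$ be a non-empty family of subalgebras of $D$, and let $e\in E$ be such that $he$ lies in their union. Then $he=t(a_1,\dots,a_n)$ for some term $t$, with each $a_k$ in one of the $A_i$. If $n=0$, then $he$ lies in every $A_i$. If $n>0$, then by (U) the element $e$ lies in the subalgebra generated by certain elements $u(e)$, for each of which $h(u(e))=u(t(a_1,\dots,a_n))$ is a term in a single $a_k$. Each such $u(e)$ lies in some $h^{-1}A_i$. In either case $e$ lies in the union of the $h^{-1}A_i$, as required. By Lemma~\ref{lemma:regular}, $\Fam(\V)$ is regular.

Next consider a connected equivalence relation on a family $(A_i)_{i\in I}$. Let $X$ be the disjoint union of the carriers of the $A_i$, regarded as a sorted set of variables. Let $P$ be the family consisting of the algebras $Fx$ for $x\in X$, together with one copy of $0$ for each $i\in I$. There are evident covers
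$$\xymatrix{(A_i)_{i\in I} & P \ar[l] \ar[r]^-{e} & FX.}$$
Pulling back along the first gives a connected equivalence relation $R$ on $P$, and by (R3) it suffices to show that $R$ is a kernel pair. We claim that $R$ contains the kernel pair of $e$. Granting this, (R2) gives $R=e^*T$ for an equivalence relation $T$ on $FX$. This $T$ is a congruence on the algebra $FX$, and so is a kernel pair; hence so is $R$.

To prove the claim, write $R_{MN}$ for the component of $R$ at members $M$ and $N$ of $P$. It is a subalgebra of $M\times N$, so it contains $(c,c)$ for every closed term $c$. By transitivity, whether a pair $(c,d)$ of closed terms lies in $R_{MN}$ is therefore independent of $M$ and $N$. Write $c\approx d$ when it does; this is an equivalence relation on closed terms. If $c=d$ in some $Fx$, then reflexivity at $Fx$ gives $c\approx d$. An equality in $FX$ already holds in the free algebra on a finite subset of $X$. So (C) shows that $c\approx d$ whenever $c=d$ in $FX$.

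In the same way, each element of $Fx\times_{FX}Fy$ belongs to the corresponding algebra for a finite subset of $X$ containing $x$ and $y$. We have just seen that the pairs of closed terms in that algebra lie in $R$, and so does $(x,x)$ when $x=y$. By (I), it follows that $Fx\times_{FX}Fy$ is contained in $R_{Fx,Fy}$.

It remains to treat the copies of $0$. If $M$ and $N$ are both such copies, the required containment is the statement about $\approx$ already proved. Suppose that $M$ is a copy of $0$, that $N=Fy$, and that $c=v(y)$ in $FX$. Then $(c,v)\in R_{NN}$ by the previous paragraph, and $(c,c)\in R_{MN}$, so that $(c,v)\in R_{MN}$. The remaining case is symmetric, and the claim is proved.

Thus $\Fam(\V)$ is exact, and so is a pretopos. It is adhesive by Proposition~\ref{prop:pretopos}, and $\V$ is closed in it under pullbacks and existing pushouts. Hence $\V$ is adhesive.
\end{proof}

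With one sort, the last two conditions almost disappear. A \emph{pseudo-constant} is a unary term $u$ satisfying the identity $u(x)=u(y)$.

\begin{corollary}\label{cor:one-sorted}
A one-sorted variety is adhesive if and only if it satisfies {\rm(U)} and either has a constant or has no pseudo-constants.
\end{corollary}

\begin{proof}
Each $Fx\to FX$ has a retraction. The map $0\to Fx$ has a retraction if there is a constant, and has empty domain otherwise. So all these maps are injective, which gives (C) and the case $x=y$ of (I). For $x\ne y$, condition (I) now says that whenever $u(x)=v(y)$ is an identity, $u$ and $v$ are both equal to one closed term. Such an identity implies that $u=v$ and that $u$ is a pseudo-constant. If there is a constant $c$, then $u(x)=u(c)$, and so the condition holds. If there is none, the condition says that there are no pseudo-constants.
\end{proof}

Comparing this with \cite{Johnstone}, we see that a one-sorted variety without constants is adhesive only if it is a topos. Varieties with constants behave quite differently. Condition (U) is preserved by imposing further identities. It is also preserved by adjoining constants, as one sees by treating the new constants as variables. So if we take any one-sorted topos variety, adjoin at least one constant, and then impose any identities whatever, the result is adhesive.

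The same argument settles the case of quasivarieties, at least in terms of the varieties which they generate.

\begin{corollary}
A one-sorted quasivariety $\Q$ is adhesive if and only if the variety $\V$ which it generates is adhesive, and $\Q$ is closed in $\V$ under pushouts along monomorphisms.
\end{corollary}

\begin{proof}
Since $\Q$ is closed under limits, the conditions are sufficient. Suppose that $\Q$ is adhesive. Its free algebras, and the subobjects of its objects, are the same as in $\V$. So stability of unions gives (U), as in the proof of Theorem~\ref{thm:variety}. If there are no constants, then $F\{x,y\}$ is the pushout in $\Q$ of the monomorphisms $\emptyset\to Fx$ and $\emptyset\to Fy$. This square is a pullback, so there are no pseudo-constants. Thus $\V$ is adhesive by Corollary~\ref{cor:one-sorted}.

Now let \eqref{eq:pushout} be a pushout along a monomorphism in $\Q$, and let $D'$ be the corresponding pushout in $\V$. The family $(A,B)$ covers both $D$ and $D'$. Parts (i) and (iii) of Proposition~\ref{prop:known} describe the kernel pairs of these two covers, entirely in terms of $m$ and $f$. The kernel pairs therefore agree, and the comparison $D'\to D$ is invertible by (R1).
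\end{proof}

We finish by describing the locally finite adhesive varieties up to equivalence. Let $\D$ be a small category with an initial object $0$, and call a presheaf on $\D$ \emph{reduced} if its value at $0$ is a singleton. The reduced presheaves form a variety with one sort for each of the other objects of $\D$, and all of its operations are unary or nullary.

\begin{theorem}
Let $\V$ be a variety with finitely many sorts, whose free algebras on at most one generator are finite. Then $\V$ is adhesive if and only if it is equivalent to the category of reduced presheaves on a finite category with an initial object.
\end{theorem}

\begin{proof}
The reduced presheaves are closed under pullbacks and pushouts in a presheaf topos, and so form an adhesive category.

Suppose that $\V$ is adhesive, so that $\Fam(\V)$ is a Grothendieck topos. Let $\G$ be a skeleton of the full subcategory of $\V$ consisting of $0$ and the retracts of the algebras $Fx$. This is a finite category in which idempotents split, and its objects form a separating set of $\Fam(\V)$. So $\Fam(\V)$ is equivalent to the category of sheaves on $\G$, for the topology of those sieves which are jointly epimorphic in $\Fam(\V)$.

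Call an object of a site \emph{irreducible} if its only covering sieve is the maximal one. For any topology on a finite category in which idempotents split, restriction to the irreducible objects is an equivalence from sheaves to presheaves \cite[C2.2.18 and C2.2.21]{Elephant}. So if $\D$ is the full subcategory of irreducible objects of $\G$, then the functor
$$\Fam(\V)\longrightarrow[\D\op,\Set],\qquad A\longmapsto\Fam(\V)(-,A)$$
is an equivalence.

A covering sieve on $0$ is non-empty, and every homomorphism into $0$ is a split epimorphism. Thus $0$ is irreducible, and is an initial object of $\D$. Finally, $\Fam(\V)(0,A)$ is the indexing set of the family $A$. The equivalence therefore identifies the families having one member with the reduced presheaves.
\end{proof}

\end{document}
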